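\documentclass[10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}

\title{A direct proof of Bitoun's theorem on the $D$-module of an isolated singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Z$ be a complex hypersurface with an isolated singularity at $o$. Bitoun identified the quotient of the meromorphic functions with poles along $Z$ by the intersection cohomology $D$-module in terms of the top de Rham cohomology of the local complement of $Z$. We deduce his theorem, and with it that of Vilonen, from a Poincar\'e lemma for meromorphic forms whose numerator vanishes to high order at $o$.
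\end{abstract}

\maketitle

\section{Introduction}

The length of the $D$-module generated by a power of $1/f$, for $Z=\{f=0\}$ a hypersurface with an isolated singularity $o$, has been studied in \cite{BS}, \cite{MO}, \cite{S3} and \cite{Bi}. In the last of these papers, Bitoun reads it off from an exact sequence
\[
0\to \cL_o\to \cO(\star Z)_o\xrightarrow{\,r\,}\delta_o\otimes H'\to 0 .
\]
Here $\cL/\cO$ is the intersection cohomology $D$-module of $Z$, $\delta_o$ is the simple $D$-module supported at $o$, and $H'$ is the space of germs of top forms with poles along $Z$ modulo exact ones. The map $r$ sends $s$ to the $H'$-valued functional $\omega\mapsto[s\omega]$ on holomorphic top forms.

In this note we derive the sequence from one fact about differential forms: \emph{the top form $\omega/f^l$ is exact as soon as $\omega$ vanishes to high enough order at $o$.} The note contains:
\begin{itemize}
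\item A proof of this fact, by Cartan's formula for the vector field $y_1\partial/\partial y_1$ on a resolution (Proposition \ref{prop: exact}).
\item A proof of the whole of \cite[Theorem 2.2.4]{Bi}, including strict compatibility with the Hodge filtrations (Theorem \ref{thm: main}). Vilonen's description of $\cL$ \cite{Vi} comes out as a consequence.
\item The resulting description of the submodules generated by the powers of $1/f$ and by the pieces of the Hodge filtration (Corollary \ref{cor: sub}).
\item A version of the exact sequence for arbitrary hypersurface singularities (Corollary \ref{cor: general}).
\end{itemize}

Let us say where the simplification lies. The proof in \cite{Bi} begins with the kernel of $r$, that is, with Vilonen's theorem. This is obtained, through two long exact sequences, from the vanishing $DR^n(\cL)_o=0$, which is quoted from \cite[Lemma 5.7.18]{Bj}. (The variant in \cite[Remark 2.2.7]{Bi} quotes the length of $\cO(\star Z)_o$.) The kernel is then used to show that $r$ lands in $\delta_o\otimes H'$, and a further lemma gives surjectivity. The depth is in the quoted vanishing, which is the support condition of the intersection complex carried across the Riemann--Hilbert correspondence. Saito's short proof of the length formula \cite[\S4]{S3} is also set in the framework of that correspondence.

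We reverse the order. The fact above says that $r$ lands in $\delta_o\otimes H'$. Then $r$ kills $\cL_o$ by the minimality that defines $\cL$, and the kernel, the image and the filtration are all read off from Kashiwara's description of the modules supported at a point. The exact sequence thus needs no Riemann--Hilbert correspondence, perverse sheaves, duality or comparison with singular cohomology, and no prior knowledge that $H'$ is finite-dimensional. We do use the theorems of Hironaka and Grauert, which already underlie the usual proof of the correspondence. Hodge modules enter only in the assertion that is stated in terms of them.

The ingredients have a history. Proving the exactness of highly vanishing forms on a resolution is an idea of Bloom, see \cite[\S3]{Br}, which Fujiki \cite{Fu} used for the formal Poincar\'e lemma. The local computation with twisted logarithmic complexes is classical \cite[II.3]{De}, and the descent from the resolution is a step in Grothendieck's proof of his comparison theorem \cite{Gro}. Over formal power series, Hartshorne and Polini \cite[\S5]{HP} relate top de Rham cohomology to maps onto $\delta_o$ by way of $\fm$-adic continuity; see also \cite{Ly}. The quotient $\cO(\star Z)/\cL$ is treated as the direct image of a mixed Hodge structure in \cite[\S5]{MO}. Our contribution is to see that Bloom's method gives the continuity in the convergent meromorphic setting, and that this suffices for the theorem.

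\section{Exact forms and the morphism $r$}

\subsection{Setting and notation}\label{setup}
Let $X$ be a complex manifold of dimension $n\geq3$, and let $Z=\{f=0\}$ be a reduced hypersurface whose only singular point is $o$. We shrink $X$ around $o$ freely. Fix coordinates $x_1,\dots,x_n$ centred at $o$, put $dx=dx_1\wedge\dots\wedge dx_n$, and let $\fm$ be the ideal of $o$. Write $D_o$ for the ring of germs of analytic differential operators at $o$. A left $D_o$-module $N$ is called \emph{torsion} if each of its elements is killed by a power of $\fm$. For the stalk of a coherent $D$-module, this means that near $o$ the support is contained in $\{o\}$. The top de Rham cohomology of any $D_o$-module $N$ is
\[
DR^n(N)=\frac{N\otimes_{\cO_o}\Omega^n_o}{d(N\otimes_{\cO_o}\Omega_o^{n-1})}=\Big(N\Big/\sum_i\partial_iN\Big)dx .
\]
We denote classes by brackets, and set $H'=DR^n(\cO(\star Z)_o)$, where $\cO(\star Z)=\cO[1/f]$.

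The intersection cohomology module $\cL_Z$ is, on every neighbourhood of $o$, the smallest coherent $D$-submodule of $\cO(\star Z)/\cO$ that agrees with it away from $o$; see \cite[Proposition 8.5]{BK} and the introduction of \cite{S2}. Let $\cL\subseteq\cO(\star Z)$ be its inverse image. On stalks, the definition says:
\begin{equation}\label{eq: L}
\cO(\star Z)_o/\cL_o\ \text{ is torsion, and }\ \cL_o/\cO_o\ \text{ has no nonzero torsion quotient.}
\end{equation}

The space $\Omega^n_o$ is a right $D_o$-module, with $(g\,dx)\partial_i=-\partial_i(g)\,dx$. So for any vector space $W$, the linear maps $\Omega_o^n\to W$ form a left $D_o$-module $L(\Omega^n_o,W)$, with $(P\lambda)(\omega)=\lambda(\omega P)$. Its largest torsion submodule $L(\Omega^n_o,W)_o$ consists of the maps that vanish on $\fm^k\Omega^n_o$ for some $k$. Put $\delta(g\,dx)=g(o)$, so that $(\partial^\alpha\delta)(g\,dx)=(-1)^{|\alpha|}(\partial^\alpha g)(o)$, and let $\delta_o=D_o\delta$. By Taylor's formula,
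\begin{equation}\label{eq: Taylor}
L(\Omega^n_o,W)_o=\bigoplus_{\alpha\in\mathbb{N}^n}\partial^\alpha\delta\otimes W=\delta_o\otimes_\CC W .
\end{equation}

Let $F$ be Saito's Hodge filtration on $\cO(\star Z)$, indexed so that $F_l=\cO f^{-l-1}$ away from $o$ for $l\geq0$. On Hodge structures we write $F_l$ for $F^{n-l}$. The Hodge filtration of $H'$ is induced by that of the de Rham complex, and Kashiwara's equivalence carries it to $\delta_o\otimes H'$. Explicitly \cite[(1.5.2), (1.5.3)]{S2},
\begin{equation}\label{eq: F}
F_lH'=[F_l\cO(\star Z)_o\,dx],\qquad F_l\,L(\Omega^n_o,H')_o=\bigoplus_\alpha\partial^\alpha\delta\otimes F_{l-|\alpha|}H' .
\end{equation}

We quote the following results. The last is needed only for the assertion on Hodge filtrations.
\begin{itemize}
\item[(K)] \emph{Kashiwara's lemma} (\cite[Theorem 1.6.1]{HTT}, for the origin of $\CC^n$). If $Q$ is a torsion $D_o$-module and $V=\{v\in Q\mid \fm v=0\}$, then $\CC[\partial_1,\dots,\partial_n]\otimes_\CC V\to Q$ is bijective.
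\item[(R)] \emph{Resolution} (\cite{Hi}, for the ideal $f\fm$). After shrinking $X$, there are a complex manifold $Y$ and a proper holomorphic map $\pi:Y\to X$, which is an isomorphism over $X\setminus Z$, such that at each point of $Y$ the ideals $f\cO_Y$ and $\fm\cO_Y$ are each generated by a monomial in a common system of local coordinates.
\item[(G)] \emph{Grauert's theorem} \cite{Gra}. The direct images $R^q\pi_*$ of a coherent sheaf under a proper holomorphic map are coherent.
\item[(S)] \emph{Hodge modules} (\cite{S1}; see \cite[\S\S3, 5]{MO} for this form). The inclusion $\cL\subseteq\cO(\star Z)$ underlies one of mixed Hodge modules, so the quotient, with the quotient filtration, underlies a mixed Hodge module. A mixed Hodge module supported at $o$ is the direct image of a mixed Hodge structure: in the notation of (K), $V$ carries that structure and $F_lQ=\bigoplus_\alpha\partial^\alpha F_{l-|\alpha|}V$.
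\end{itemize}

\subsection{The proof}
For every $D_o$-module $N$, define
\[
r_N:N\to L(\Omega^n_o,DR^n(N)),\qquad r_N(s)(\omega)=[s\omega].
\]
This map is natural in $N$ and $\cO_o$-linear. It is $D_o$-linear because $[g\,\partial_i(s)\,dx]=-[\partial_i(g)\,s\,dx]$, by the Leibniz rule. We write $r$ for $r_N$ when $N=\cO(\star Z)_o$.

\begin{lmm}\label{lmm: torsion}
If $Q$ is torsion, then $r_Q$ is an isomorphism of $Q$ onto $L(\Omega^n_o,DR^n(Q))_o$.
\end{lmm}

\begin{proof}
Write $Q=\bigoplus_\alpha\partial^\alpha V$ as in (K). The terms with $\alpha\neq0$ add up to $\sum_i\partial_iQ$, so $v\mapsto[v\,dx]$ is a bijection $V\to DR^n(Q)$. For $v\in V$ and $g\in\cO_o$ we have $gv=g(o)v$. Hence $r_Q(v)=\delta\otimes[v\,dx]$, and
\begin{equation}\label{eq: rQ}
r_Q(\partial^\alpha v)=\partial^\alpha\delta\otimes[v\,dx].
\end{equation}
The lemma now follows from \eqref{eq: Taylor}.
\end{proof}

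The next statement is the only geometric step.

\begin{prop}\label{prop: exact}
For every $l\geq0$ there is a $k$ such that $f^{-l}\fm^k\Omega^n_o\subseteq d(\Omega^{n-1}_o(\star Z))$.
\end{prop}

\begin{proof}
Take $\pi$ as in (R). Let $E=\pi^{-1}(Z)$, a divisor with normal crossings, and let $C=\pi^{-1}(o)\subseteq E$. As $C$ is compact, the multiplicities of $f\circ\pi$ along the components of $E$ meeting $C$ have an upper bound $b$. Choose $k>lb$ and set
\[
A^\bullet=f^{-l}\fm^k\,\Omega_Y^\bullet(\log E)\ \subseteq\ \Omega^\bullet_Y(\star E).
\]
In local coordinates with $E=\{y_1\cdots y_e=0\}$, the sheaf $f^{-l}\fm^k\cO_Y$ is generated by a Laurent monomial $y^a=y_1^{a_1}\cdots y_e^{a_e}$. The germs of $A^\bullet$ are the sums of forms $y^ag\,\eta$, where $g$ is holomorphic and $\eta$ is a wedge product of some of the $dy_i/y_i$ $(i\leq e)$ and $dy_j$ $(j>e)$. In particular $A^\bullet$ is a subcomplex.

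\emph{The complex $A^\bullet$ is exact at every point of $C$.} Centre the coordinates at such a point. One of them, say $y_1$, divides the generator of $\fm\cO_Y$, and so $a_1\geq k-lb>0$. The contraction $\iota$ with $\theta=y_1\partial/\partial y_1$ preserves $A^\bullet$, and Cartan's formula gives
\[
(d\iota+\iota d)(y^ag\,\eta)=y^a(a_1g+\theta g)\,\eta .
\]
The operator $a_1+\theta$ is bijective on convergent power series: its inverse divides the coefficient of $y^\beta$ by $a_1+\beta_1\geq1$. Thus $d\iota+\iota d$ is an automorphism of the stalk of $A^\bullet$ that induces zero on cohomology, and the stalk is exact. Restricting sheaves topologically to $C$, we obtain $\HH^n(C,A^\bullet)=0$.

\emph{Pull-back is an isomorphism $H'\to\HH^n(C,\Omega_Y^\bullet(\star E))$.} Since cohomology on the compact space $C$ commutes with direct limits, and $\pi$ is proper,
\[
H^q(C,\Omega^p_Y(\star E))=H^q(C,\Omega^p_Y)[1/f]=(R^q\pi_*\Omega^p_Y)_o[1/f].
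\]
The sheaves $R^q\pi_*\Omega^p_Y$ for $q>0$, and the kernel and cokernel of $\Omega^p_X\to\pi_*\Omega^p_Y$, are supported in $Z$ and are coherent by (G). A power of $f$ therefore kills their stalks at $o$. So the displayed group is $0$ for $q>0$ and is $\Omega^p_o(\star Z)$ for $q=0$. It follows that the complex $\Omega^\bullet_o(\star Z)$ computes the hypercohomology, as claimed.

Now let $\omega\in f^{-l}\fm^k\Omega^n_o$. Then $\pi^*\omega$ is a section of $A^n$ along $C$, closed because it has top degree. Its class in $\HH^n(C,\Omega_Y^\bullet(\star E))$ comes from $\HH^n(C,A^\bullet)=0$. Hence $[\omega]=0$ in $H'$.
\end{proof}

\begin{thm}[{Bitoun \cite[Theorem 2.2.4]{Bi}}]\label{thm: main}
In the setting of \ref{setup}, the rule $r(s)(\omega)=[s\omega]$ defines a surjective homomorphism of $D_o$-modules
\[
r:\cO(\star Z)_o\to L(\Omega^n_o,H')_o
\]
with kernel $\cL_o$. Moreover $r(F_l\cO(\star Z)_o)=F_l\,L(\Omega^n_o,H')_o$ for all $l$.
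\end{thm}

\begin{proof}
By Proposition \ref{prop: exact}, $r$ takes its values in the torsion module $L(\Omega^n_o,H')_o$. It kills $\cO_o$, because germs of holomorphic $n$-forms are exact. So $r(\cL_o)$ is a torsion quotient of $\cL_o/\cO_o$, and it vanishes by \eqref{eq: L}.

Put $Q=\cO(\star Z)_o/\cL_o$. The space $DR^n(Q)$ is the quotient of $H'$ by the classes $[s\,dx]$ with $s\in\cL_o$, and we have just seen that these are zero. Thus $DR^n(Q)=H'$, and $r$ is the projection onto $Q$ followed by $r_Q$. As $Q$ is torsion, Lemma \ref{lmm: torsion} shows that $r$ is surjective with kernel $\cL_o$.

Finally, by (S), the image of $F_l\cO(\star Z)_o$ in $Q$ is $\bigoplus_\alpha\partial^\alpha F_{l-|\alpha|}V$. The terms with $\alpha\neq0$ vanish in $DR^n(Q)$, so $F_lH'=[F_lV\,dx]$ for every $l$. Then \eqref{eq: rQ} gives $r(F_l\cO(\star Z)_o)=\bigoplus_\alpha\partial^\alpha\delta\otimes F_{l-|\alpha|}H'$, which is the filtration \eqref{eq: F}.
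\end{proof}

\begin{rmk}
The equality $\ker r=\cL_o$ says that $s\in\cL_o$ exactly when $s\omega$ is exact for all $\omega\in\Omega^n_o$. This is Vilonen's theorem \cite{Vi}, in the form of \cite[Theorem 2.2.3]{Bi}.
\end{rmk}

\begin{rmk}
One may also define the mixed Hodge structure on $H'$ by applying $H^0i^*$ to the Hodge module $\cO(\star Z)$, where $i$ is the inclusion of $o$. This gives the same filtration. Indeed, the projection onto $\cO(\star Z)/\cL$ induces a morphism from that structure to $V$. Its underlying map is the bijection $H'\to DR^n(Q)\simeq V$ of the proof, so it is an isomorphism of mixed Hodge structures.
\end{rmk}

\begin{rmk}
Proposition \ref{prop: exact} does not follow from holonomicity alone. In the holonomic module $\CC\{x\}[1/x]\,e^{1/x}$, the form $x^ke^{1/x}dx$ has residue $1/(k+1)!$, so it is exact for no $k\geq0$. Some use of the regularity of $\cO(\star Z)$ is therefore needed, and here it is the division by $a_1+\beta_1$.
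\end{rmk}

\section{Some consequences}
\setcounter{thm}{0}

For $l\geq 0$, let $P_lH'=[f^{-l-1}\Omega^n_o]$ be the pole order filtration. We first recover Theorem 2.2.8 and Corollaries 2.2.6 and 3.0.1 of \cite{Bi}.

\begin{cor}\label{cor: sub}
Let $M\subseteq\cO(\star Z)_o$ be an $\cO_o$-submodule, and put $W=[M\,dx]\subseteq H'$. Then $r(D_oM)=L(\Omega^n_o,W)_o$. If $D_oM$ agrees with $\cO(\star Z)_o$ generically on $Z$, then
\[
D_oM=\{s\in\cO(\star Z)_o\mid [s\omega]\in W\text{ for all }\omega\in\Omega^n_o\}
\qquad\text{and}\qquad D_oM/\cL_o\simeq\delta_o\otimes W.
\]
In particular, for $l\geq0$, the modules $D_of^{-l-1}/\cL_o$ and $D_oF_l\cO(\star Z)_o/\cL_o$ have lengths $\dim P_lH'$ and $\dim F_lH'$.
\end{cor}

\begin{proof}
By (K), the submodule $r(D_oM)$ of $\delta_o\otimes H'$ equals $\delta_o\otimes W'$ for a subspace $W'$ of $H'$. This subspace is spanned by the values of the functionals in $r(D_oM)$. Since $r(Ps)(\omega)=[s\,(\omega P)]$ for $P\in D_o$ and $s\in M$, we get $W'=W$.

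Under the generic hypothesis, $D_oM$ contains a nonzero holomorphic germ, hence the simple module $\cO_o$. Moreover $D_oM/\cO_o$ meets $\cL_o/\cO_o$ nontrivially, as the two agree generically on $Z$. The latter module is simple, because $Z$ is irreducible at $o$ when $n\geq3$. So $D_oM$ contains $\cL_o=\ker r$, and $D_oM=r^{-1}(\delta_o\otimes W)$. For the lengths, take $M=\cO_of^{-l-1}$ and $M=F_l\cO(\star Z)_o$.
\end{proof}

Neither Lemma \ref{lmm: torsion} nor Proposition \ref{prop: exact} uses any hypothesis on $n$ or on the singularities of $Z$. This gives the following extension.

\begin{cor}\label{cor: general}
Let $Z$ be any hypersurface through a point $o$ of a complex manifold of dimension $n\geq1$. Then $r$ identifies $\delta_o\otimes H'$ with the largest torsion quotient of the $D_o$-module $\cO(\star Z)_o$.
\end{cor}

\begin{proof}
The module $Q=\cO(\star Z)_o/\ker r$ is torsion by Proposition \ref{prop: exact}. We have $DR^n(Q)=H'$, since $[s\,dx]=0$ for $s\in\ker r$. So $r$ maps onto $\delta_o\otimes H'$, by Lemma \ref{lmm: torsion}. If $Q'$ is any torsion quotient of $\cO(\star Z)_o$, then by naturality $r_{Q'}$ kills the image of $\ker r$ in $Q'$. As $r_{Q'}$ is injective, that image is zero, and $Q'$ is a quotient of $Q$.
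\end{proof}

\end{document}
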